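# Cross-Phase Modulation Channels of Vanishing Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mitra–Stark model of a wavelength-division multiplexed fiber, in which the neighboring users act on a signal as a random potential in a linear Schrödinger equation. We show that if all users raise their power together, then the capacity of a user of fixed bandwidth tends to zero. This confirms a prediction made in 2001 on the basis of a lower bound. The decay is polynomial in the power, and thus far slower than that of the lower bound.

## I. Introduction

Our subject is the high-power capacity of one user of a wavelength-division multiplexed (WDM) optical fiber. Mitra and Stark [1] modeled the cross-phase modulation caused by the other users as a random potential whose strength is proportional to their power. They derived a lower bound on capacity that reaches a peak and then decays to zero, and they argued that the capacity itself is non-monotonic in the same way. See [2] for further analysis of their model and [3] for similar lower bounds on more detailed models. The peak has become known as the *nonlinear Shannon limit*.

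A lower bound cannot establish such a limit, and later results have put it in doubt [4]. Without dispersion, capacity can grow logarithmically with the power [5]. When the channel law does not depend on the power, capacity cannot decrease [6]. Upper bounds are scarce: the capacity of the split-step model is at most $\log(1+\mathrm{SNR})$ [7], and there are bounds for a memoryless WDM model [8] and for first-order perturbation models [9], [10]. None of these decides whether the capacity of the dispersive channel of [1] has a peak.

Here we prove that it does: when all users have the same power, capacity *tends to zero* as that power tends to infinity, whatever the coding scheme. We also show that the decay is only polynomial.

### A. Channel Model

Let $S$ be an even, continuous probability density on $\mathbb R$ that decays faster than any power, and let $R(t)=\int S(\omega)e^{i\omega t}d\omega$. Let $B(z,t)$ be a real, zero-mean Gaussian field of covariance $\min\{z,z'\}R(t-t')$. The potential $\partial_zB$ is thus white in the distance $z$ and has a finite correlation time. We choose units in which the fiber length, the dispersion coefficient and the noise variance are one. The optical field $u_z(t)$ obeys the Itô equation

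$$du_z=\Big(\frac i2\partial_t^2-\frac{\kappa^2}{2}\Big)u_z\,dz+i\kappa\,u_z\,dB,\qquad 0\le z\le1,\tag{1}$$

where $\kappa$ is proportional to the power of the other users.

We use the following facts from [11]. For every $u_0\in L^2(\mathbb R)$, equation (1) has a unique mild solution. Its propagators $U_{z,z'}$ are linear, preserve the norm, and are independent over disjoint intervals. If a kernel in $L^2(\mathbb R^p)$ is propagated by $U$ in the variables with $\epsilon_a=1$ and by $\bar U$ in those with $\epsilon_a=-1$, then its mean $\Gamma$ satisfies

$$\partial_z\Gamma=\frac i2\sum_a\epsilon_a\partial_{t_a}^2\Gamma-\kappa^2Q\,\Gamma,\qquad Q=\frac12\int\Big|\sum_a\epsilon_ae^{i\omega t_a}\Big|^2S(\omega)\,d\omega.\tag{2}$$

The user transmits and receives with orthonormal pulses $\phi_k(t)=\phi(t-kT)$, where $\phi$ is a Schwartz function and $T>0$. The span of such pulses can be made to contain all signals of any prescribed bandwidth. With $U=U_{0,1}$, the output is

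$$Y_k=\sum_{j=1}^nH_{kj}X_j+Z_k,\qquad H_{kj}=\langle\phi_k,U\phi_j\rangle.\tag{3}$$

Inner products are antilinear in the first argument. The $Z_k$ are IID $\mathcal{CN}(0,1)$, and $X_1^n$, $B$ and $\{Z_k\}$ are independent. Both terminals know the law of $B$, and neither knows its realization.

The receive filter is not written out in [1]. We include it because a WDM receiver sees only its own band.

### B. Channel Capacity

We consider

$$C(P,\kappa)\triangleq\limsup_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),$$

where the supremum is over all input laws with $\sum_k\mathsf E|X_k|^2\le nP$. Reliable communication above this rate is ruled out by Fano's inequality. Logarithms are natural.

Users of equal power correspond to $\kappa=P/P_0$ for a constant $P_0>0$. In this notation the lower bound of [1] reads

$$\log\Big(1+\frac{e^{-\kappa^2}P}{1+(1-e^{-\kappa^2})P}\Big).\tag{4}$$

### C. Main Result

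**Theorem 1.** *There is a $\kappa_0$, depending only on $S$, $\phi$ and $T$, such that*

$$\big(\kappa\ge\kappa_0\ \text{ and }\ P\le\kappa^{1+1/2000}\big)\ \Longrightarrow\ C(P,\kappa)\le\kappa^{-1/2000}.$$

*In particular, $C(P,P/P_0)\to0$ as $P\to\infty$.*

Since also $C(P,\kappa)\le\log(1+P)$, the capacity vanishes at both low and high power. We have not optimized the exponent.

The proof, in Section II, shows that the output for *any* typical input is close in relative entropy to Gaussian noise of slowly varying power. Gaussian limits for (1) have been studied in [12]–[14], for prescribed beams in weak-coupling regimes. We need instead a strong-coupling estimate that is uniform in the input and linear in the blocklength. Section III gives a polynomial lower bound.

## II. Proof of Theorem 1

Throughout, $\kappa$ is large, $0<\delta\le1/100$ is fixed, and

$$\ell=\lceil\kappa^{1+\delta}\rceil,\qquad\beta=\kappa^{\delta-1},\qquad\vartheta=1/112.$$

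The positive constant $c$ and the constants implied by $\lesssim$ and $\asymp$ do not depend on $\kappa$, $n$ or the input. We write $\underline a=\min\{1,|a|\}$. An unmarked norm is an $L^2$ or Hilbert–Schmidt norm.

### A. Second Moments

Fix a compact interval $\Omega\subset(0,\infty)$ on which $S$ is bounded away from zero. For small $c$ and every $a$, each of the sets $\{|\sin\omega a|<c\,\underline a\}$ and $\{|\cos\omega a|<c\}$ fills at most a third of $\Omega$. Hence

$$\int\sin^2(\omega a)\sin^2(\omega b)\,S\,d\omega\asymp\underline a^2\underline b^2,\qquad\int\sin^2(\omega a)\cos^2(\omega b)\,S\,d\omega\asymp\underline a^2.\tag{5}$$

In particular, $1-R(s)\asymp\underline s^2$.

For $\xi=(s,\nu)$, let $\Pi_\xi f(t)=e^{i\nu(t-s/2)}f(t-s)$. The ambiguity function of an operator with kernel $\rho$ is

$$A_\rho(\xi)=(2\pi)^{-1/2}\int\rho(t+s/2,\,t-s/2)\,e^{-i\nu t}dt.$$

The map $\rho\mapsto A_\rho$ is unitary, with $\rho=(2\pi)^{-1/2}\int A_\rho\Pi_\xi\,d\xi$ and $A_{xx'^*}=(2\pi)^{-1/2}\langle\Pi_\xi x',x\rangle$. By (2),

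$$\mathsf EA_{U_{0,z}\rho U_{0,z}^*}(\xi)=A_\rho(s-\nu z,\nu)\exp\Big(-\kappa^2\int_0^z\big(1-R(s-\nu y)\big)dy\Big).\tag{6}$$

For $z\ge1/6$, the exponential is at most $\exp(-c\kappa^2\min\{1,|\xi|^2\})$.

At $s=0$ and $\rho=\phi\phi^*$, formula (6) gives the Fourier transform of $\mathsf E|U_{0,z}\phi|^2$. Its derivative of order $2p$ at zero is $O(\kappa^{2p})$, because $1-R$ vanishes to second order. By Markov's inequality, for every fixed $p$,

$$\mathsf E\int_{|t-jT|>d}|U_{0,z}\phi_j|^2dt\lesssim(\kappa/d)^{2p}.\tag{7}$$

Since $\phi$ decays rapidly, $h_d\triangleq(\mathsf E|H_{j+d,j}|^2)^{1/2}\lesssim(\kappa/|d|)^p$. Taking $p$ large yields

$$\sum_{|d|\ge\ell}h_d\lesssim\kappa^{-5}.\tag{8}$$

**Lemma 1.** *Suppose that $|A_\rho(\xi)|\le|A_{xx'^*}(s-\nu,\nu)|\,e^{-c\kappa^2\min\{1,|\xi|^2\}}$ for unit vectors $x,x'$. Then there is a function $\Lambda$ with $|\Lambda|\lesssim\kappa^{-2}$ and $|\Lambda'|\lesssim\kappa^{-3}$ such that, for all $k$,*

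$$\|\rho\phi_k-\Lambda(kT)\phi_k\|\lesssim\kappa^{-3}.$$

*Proof.* The part of $A_\rho$ in $|\xi|>1$ has norm at most $e^{-c\kappa^2}$. Put $\Lambda(t)=(2\pi)^{-1/2}\int_{|\xi|\le1}A_\rho e^{i\nu t}d\xi$. The claims follow from $\|\Pi_\xi\phi_k-e^{i\nu kT}\phi_k\|\lesssim|\xi|$ and $\int|\xi|^pe^{-c\kappa^2|\xi|^2}d\xi\lesssim\kappa^{-2-p}$. ∎

### B. The Duality Bound

Let $P\le\kappa^{1+\delta}$. By padding with zeros, we may assume that $\ell$ divides $n$. Cut $\{1,\dots,n\}$ into consecutive blocks $\mathcal B_b$ of length $\ell$, and let $x^{(b)}=\sum_jX_j\phi_j$, with the sum over $\mathcal B_{b-1}\cup\mathcal B_b\cup\mathcal B_{b+1}$.

Call block $b$ *heavy* if $\|x^{(b)}\|^2>\kappa^{2+3\delta}$, and in that case reset $x^{(b)}$ to zero. The expected fraction of heavy blocks satisfies $p_{\rm h}\le3\ell P\kappa^{-2-3\delta}\lesssim\kappa^{-\delta}$.

Put $F_k=\langle\phi_k,Ux^{(b)}\rangle$ for $k\in\mathcal B_b$, and $G=HX-F$. Split $Z=Z'+Z''$ into independent parts of variance $1/2$. Revealing $F+Z'$ and $G+Z''$ separately gives

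$$I(X;Y)\le I(X;F+Z')+I(G;G+Z'').\tag{9}$$

We first treat the second term. By (8) and Minkowski's inequality, the expected energy of $G$ on the non-heavy blocks is $O(\kappa^{-10}nP)$. On the heavy blocks it is at most $nP$. We condition on the set of heavy blocks, whose entropy is at most $n/\ell$. The Gaussian maximum-entropy bound and Jensen's inequality then give

$$\frac1nI(G;G+Z'')\lesssim\frac1\ell+\kappa^{-10}P+p_{\rm h}\log\Big(1+\frac{2P}{p_{\rm h}}\Big)\lesssim\kappa^{-\delta}\log\kappa.\tag{10}$$

For the first term we use the duality bound [15, Thm. 5.1]: mutual information is at most the average relative entropy between the channel law and any fixed output law. As was done for multipath fading in [16], we let the output law follow the local received power.

Cut each block into runs of at most $\sqrt\kappa$ indices, with $O(n/\sqrt\kappa)$ runs in all. Let $\mathcal S$ be the set of diagonal matrices that are constant on each run, with values in $\kappa^{-1}\mathbb Z\cap[0,\kappa]$. The uniform mixture of the laws $\mathcal{CN}(0,\Sigma+\mathsf I/2)$, $\Sigma\in\mathcal S$, yields

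$$I(X;F+Z')\le\log|\mathcal S|+\sup_X\min_{\Sigma\in\mathcal S}D\big(P_{F+Z'|X}\,\big\|\,\mathcal{CN}(0,\Sigma+\mathsf I/2)\big),\tag{11}$$

where $\log|\mathcal S|\lesssim n\kappa^{-1/2}\log\kappa$. From now on the input is fixed.

### C. Gaussian Approximation

We next show that $F$ is nearly an eigenfunction of a number operator. The link between eigenfunctions and normality is due to Meckes [17], and the entropy estimate below follows [18].

Choose a smooth, even probability density $S_0$ supported in $\Omega\cup(-\Omega)$, and $c_0>0$ with $c_0S_0\le S$. Let $K(t)=\int S_0e^{i\omega t}d\omega$. Then $B=\sqrt{c_0}\sum_\alpha e_\alpha(t)W_\alpha(z)+B''$, where the $W_\alpha$ are independent Brownian motions, $B''$ is independent of them, and the real functions $e_\alpha$ satisfy $\sum_\alpha e_\alpha(t)e_\alpha(t')=K(t-t')$.

Put $J=[1/3,2/3]$ and $\lambda=c_0\kappa^2/3$. Let $\mathsf D$ and $\mathsf N$ be the Malliavin derivative and the number operator with respect to the increments of the $W_\alpha$ on $J$. They satisfy $\mathsf E[f\,\mathsf Nf']=\mathsf E\langle\mathsf Df,\mathsf Df'\rangle$ for real $f,f'$ in their domains [19].

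Replace these increments by copies of correlation $t$, and call the resulting propagator $\tilde U$. Itô's formula gives $\mathsf E\langle Ux,\tilde Ux\rangle=e^{-\lambda(1-t)}\|x\|^2$. By Mehler's formula, the chaos of order $p$ of $Ux$ therefore has energy $e^{-\lambda}\lambda^p\|x\|^2/p!$. Since a Poisson law has variance $\lambda$, the vector $r\triangleq F-\mathsf NF/\lambda$ satisfies

$$\mathsf E\|r\|^2\le\lambda^{-1}\sum_b\|x^{(b)}\|^2\lesssim n\kappa^{-1+2\delta}.\tag{12}$$

Differentiating the linear equation (1) gives $\mathsf D_{z,\alpha}Ux=i\kappa\sqrt{c_0}\,v_{z,\alpha}$, where $v_{z,\alpha}=U_{z,1}(e_\alpha U_{0,z}x)$. Define $v'$ likewise from $x'$, and put

$$\rho[x,x']=3\int_J\sum_\alpha v_{z,\alpha}v_{z,\alpha}'^{\,*}\,dz,\qquad\psi[x,x']=3\int_J\sum_\alpha v_{z,\alpha}\otimes v'_{z,\alpha}\,dz.$$

The operator $\rho[x,x]$ is positive with trace $\|x\|^2$. The Cauchy–Schwarz inequality gives

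$$\|\psi[x,x']\|^2\le\|\rho[x,x]\|\,\|\rho[x',x']\|.\tag{13}$$

For $j\in\mathcal B_b$ and $k\in\mathcal B_{b'}$, the integrals over $(z,\alpha)$ of $\lambda^{-1}\mathsf DF_j\overline{\mathsf DF_k}$ and of $\lambda^{-1}\mathsf DF_j\mathsf DF_k$ are

$$\Theta_{jk}=\big\langle\phi_j,\rho[x^{(b)},x^{(b')}]\phi_k\big\rangle,\qquad\Theta'_{jk}=-\big\langle\phi_j\otimes\phi_k,\psi[x^{(b)},x^{(b')}]\big\rangle.$$

**Lemma 2.** *For every deterministic positive semidefinite $\Sigma$,*

$$D\big(P_{F+Z'}\,\big\|\,\mathcal{CN}(0,\Sigma+\mathsf I/2)\big)\lesssim\mathsf E\|r\|^2+\mathsf E\|\Theta-\Sigma\|^2+\mathsf E\|\Theta'\|^2.$$

*Proof.* Pass to real coordinates and rescale so that $Z'$ is standard. The real matrix $\lambda^{-1}\langle\mathsf DF_j,\mathsf DF_k\rangle$ is a fixed linear function of $(\Theta,\Theta')$, and the real covariance of $\mathcal{CN}(0,\Sigma)$ is the same function of $(\Sigma,0)$. Within this proof we denote these real matrices by $\Theta$ and $\Sigma$.

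Let $\Sigma_t=\mathsf I+(1-t)\Sigma$ and $Y_t=\sqrt tF+N_t$, where $N_t\sim\mathcal N(0,\Sigma_t)$ is independent of $B$. Let $p_t$ be the density of $Y_t$ and $\mathsf s_t=\nabla\log(p_t/p_0)(Y_t)$. De Bruijn's identity states that

$$D(p_1\|p_0)=\int_0^1\frac1{2t}\,\mathsf E\|\Sigma_0^{1/2}\mathsf s_t\|^2\,dt.$$

For a smooth, compactly supported vector field $g$, evaluated at $Y_t$,

$$\begin{aligned}\mathsf E\langle\Sigma_0\mathsf s_t,g\rangle&=\mathsf E\langle Y_t,g\rangle-\mathsf E\operatorname{tr}(\Sigma_0\nabla g)\\&=\sqrt t\,\mathsf E\langle r,g\rangle+t\,\mathsf E\operatorname{tr}\big((\Theta-\Sigma)\nabla g\big)\\&=\mathsf E\big\langle\sqrt t\,r+t(\Theta-\Sigma)\Sigma_t^{-1}N_t,\ g\big\rangle.\end{aligned}$$

The second equality follows by integrating by parts in $\mathsf NF$ and in $N_t$, and the third by integrating by parts in $N_t$ again. Since $\Sigma_0$ and $\Sigma_t$ dominate $\mathsf I$,

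$$\mathsf E\|\Sigma_0^{1/2}\mathsf s_t\|^2\le t\,\mathsf E\|r\|^2+t^2\,\mathsf E\|\Theta-\Sigma\|^2.$$

Integrating over $t$ proves the lemma. ∎

### D. Fourth Moments

To control $\Theta$ and $\Theta'$, consider (2) with signs $(+,-,-,+)$. Apply the ambiguity transform in $(t_1,t_2)$ and its conjugate in $(t_3,t_4)$, and call the result $\tilde\Gamma(\xi,\xi')$. It is bounded and continuous for all kernels used below.

Equation (2) transports $s$ and $s'$ at speeds $\nu$ and $\nu'$. The term $Q$ fixes $s$ and $s'$ and shifts $\nu$ and $\nu'$ by equal amounts. Each fiber $\xi-\xi'=(\sigma+\mu z,\mu)$ therefore evolves on its own.

On the diagonal, $m_z(\xi)=\tilde\Gamma_z(\xi,\xi)$ satisfies

$$\partial_zm=-\nu\,\partial_sm+\mathcal Jm,\qquad\mathcal Jm=4\kappa^2\int\sin^2\Big(\frac{\omega s}2\Big)\big[m(s,\nu+\omega)-m(s,\nu)\big]S(\omega)\,d\omega.$$

This is the forward equation of a Markov process $\xi_z=(s_z,\nu_z)$. In this process $\dot s=\nu$, and $\nu$ jumps by $\omega$ at rate $4\kappa^2\sin^2(\omega s/2)S(\omega)d\omega$. We write $\mathcal P_z$ for the semigroup on densities and $\mathbb E_f$ for integration over paths of initial density $f$. Lebesgue measure is invariant, so $\mathcal P_z$ contracts every $L^p$.

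Let a hat denote the Fourier transform in $\nu$, with dual variable $\tau$. Then $\mathcal J$ multiplies $\hat m$ by $-\kappa^2q(s,\tau)$, and $q\asymp\underline s^2\underline\tau^2$ by (5). With $\mathcal E(m)=\kappa^2\int q|\hat m|^2$, we have the energy inequality

$$2\int_0^\infty\mathcal E(\mathcal P_zf)\,dz\le\|f\|^2.\tag{14}$$

The next lemma shows that only the diagonal matters. Let $g_{jk}=|A_{\phi_j\phi_k^*}|^2$.

**Lemma 3.** *Let $\rho$ and $\psi$ arise by propagating over $[2/3,1]$ an independent random operator of trace norm at most one and an independent random function in $L^2(\mathbb R^2)$ of norm at most one. Let $\Gamma$ be one of*

$$\mathsf E\big[\rho(t_1,t_2)\overline{\rho(t_3,t_4)}\big],\qquad\operatorname{Cov}\big(\rho(t_1,t_2),\rho(t_3,t_4)\big),\qquad\mathsf E\big[\psi(t_1,t_4)\overline{\psi(t_3,t_2)}\big],$$

*with diagonal $m$. Let $\Delta$ be, respectively, $\mathsf E|\langle\phi_j,\rho\phi_k\rangle|^2$, $\operatorname{Var}\langle\phi_j,\rho\phi_k\rangle$, or $\mathsf E|\langle\phi_j\otimes\phi_k,\psi\rangle|^2$. Then*

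$$\Delta\lesssim\beta^2\langle g_{jk},m\rangle+e^{-c\kappa^{2\delta}}.$$

*Proof.* In all three cases $\Delta=\int h(\zeta)\,d\zeta$, where

$$h(\zeta)=\int\overline{A_{\phi_j\phi_k^*}(\xi+\zeta)}\,A_{\phi_j\phi_k^*}(\xi)\,\tilde\Gamma(\xi+\zeta,\xi)\,d\xi.$$

The Fourier transform of $h$ is the same quantity $\Delta$ with both pulses displaced by a common $\Pi_{\xi_0}$, so it is nonnegative. Hence $|h|\le h(0)=\langle g_{jk},m\rangle$, which handles the region $|\zeta|\le\beta$.

The integral over $|\zeta|>\beta$ is at most the $L^2$ norm of $\tilde\Gamma$ on $|\xi-\xi'|>\beta$. With $\sigma=s-s'=t_1-t_2-t_3+t_4$,

$$\big|e^{i\omega t_1}-e^{i\omega t_2}-e^{i\omega t_3}+e^{i\omega t_4}\big|\ge2\Big|\sin\frac{\omega\sigma}2\,\cos\frac{\omega(t_2-t_3)}2\Big|.$$

So $Q\gtrsim\underline\sigma^2$ by (5). Over $[2/3,1]$, the fiber ending at $\zeta$ is thus damped in $L^2$ by $\exp(-c\kappa^2\min\{1,|\zeta|^2\})$. For the covariance, the subtracted product of means is equally small by (6), because $|\xi|$ or $|\xi'|$ exceeds $\beta/2$. ∎

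### E. Spreading of the Markov Process

The jump rate vanishes at $s=0$, so the process can stall near the origin. We now show that it spreads everywhere else. For $0<\gamma<1$, put $\beta_\gamma=\kappa^{\gamma-1}$ and $\mathcal C_\gamma=[-\beta_\gamma,\beta_\gamma]^2$.

**Lemma 4.** *There is a Fourier projection $\mathcal L$ onto a set of area at most $4\beta_\gamma^2$ such that, for $f\in L^2$ and $m_z=\mathcal P_zf$,*

$$|m_z|\le1_{\mathcal C_\gamma}|m_z|+|\mathcal Lm_z|+\varrho_z,\qquad\int_0^1\|\varrho_z\|^2dz\lesssim\kappa^{-\gamma/14}\|f\|^2,$$

*for some $\varrho_z\ge0$.*

*Proof.* Let $\|f\|=1$, $M=\kappa^{\gamma/7}$ and $\eta=M/\kappa$. Put $a(\nu)=\min\{1,\eta\max\{1,|\nu|\}\}$. The strip $|s|\le1$ is covered by $\mathcal C_\gamma$ and the two sets

$$E=\{|s|\le a(\nu),\ |\nu|\ge\beta_\gamma\},\qquad E'=\{a(\nu)<|s|\le1\}.$$

*Step 1: the set $E$.* Start the process at $(s,\nu)\in E$. Let $a=a(\nu)$ and $y=Ma/|\nu|$, so that $y\le M^{-5}$. Let $\theta$ be the first time at which $|\nu_z-\nu|>|\nu|/2$.

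Before $\min\{\theta,y\}$ we have $|s_z|\le3Ma$. The jump rate and the variance rate of the martingale $\nu_z$ are then $O(M^4\max\{1,\nu^2\})$. It follows that $\Pr(\theta\le y)\lesssim M^4y\le1/M$. For $|\nu|\ge1$ this is Chebyshev's inequality, and for $|\nu|<1$ it bounds the probability of any jump.

If $\theta>y$, then $s_z$ is monotone with speed at least $|\nu|/2$, and $a(\nu_z)\le3a/2$. The time spent in $E$ during $[0,y]$ is then at most $6y/M$. Its expectation is therefore $O(y/M)$.

Open such a window whenever the process is in $E$ and no window is open. The windows opened before time 2 are disjoint and lie in $[0,3]$. By the strong Markov property, the expected time in $E$ during $[0,2]$ is $O(1/M)$ from every starting point. Since $|m_z|^2\le\mathcal P_z|f|^2$, we obtain $\int_0^2\|1_Em_z\|^2dz\lesssim1/M$.

*Step 2: the set $E'$.* Here $\kappa|s|>M$ and $|\nu|<\kappa|s|/M$. For fixed $s$, split $m_z(s,\cdot)$ at the frequency $\tau_0=\sqrt M/(\kappa|s|)\le1$.

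The squared modulus of the low part is $O(\tau_0\|m_z(s,\cdot)\|^2)$, so this part has energy $O(M^{-1/2})$ in $E'$. On the high part $\kappa^2q\gtrsim M$, and (14) applies. Hence $\int_0^2\|1_{E'}m_z\|^2dz\lesssim M^{-1/2}$.

*Step 3: high frequencies in $\nu$.* Where $|s|>1$ and $|\tau|>\eta$, we have $\kappa^2q\gtrsim M^2$. By (14), the time-integrated energy of $\hat m_z$ there is $O(M^{-2})$.

The function $1_{\mathcal C_\gamma}m_z$ has energy $O(\eta\beta_\gamma)=O(1/M)$ in $|\tau|\le3\eta$. Together with Steps 1 and 2, this gives

$$\int_0^2\big\|1_{\{\eta\le|\tau|\le3\eta\}}\hat m_z\big\|^2dz\lesssim M^{-1/2}.\tag{15}$$

*Step 4: high frequencies in $s$.* This is a velocity-averaging argument [20]. Let a check denote the Fourier transform in both variables, with $\mu$ dual to $s$. For $|\tau|\le\eta$ and $|\mu|>M^2\eta$, put $y=2\eta/|\mu|\le2M^{-2}$. Duhamel's formula reads

$$\check m_z(\mu,\tau)=\check m_{z+y}(\mu,\tau-\mu y)-\int_0^y(\mathcal Jm_{z+y'})^{\vee}(\mu,\tau-\mu y')\,dy'.$$

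Square and integrate over these $(\mu,\tau)$ and over $z\in[0,1]$. The first term is bounded by (15). For $|\tau|\le3\eta$ we have $\kappa^2q\lesssim M^2$, so by Cauchy–Schwarz and (14) the second term contributes $O(M^{-4}M^2)$.

Let $\mathcal L$ project onto $\{|\tau|\le\eta,\ |\mu|\le M^2\eta\}$. Steps 1 and 2 bound $m_z$ on the strip outside $\mathcal C_\gamma$. Steps 3 and 4 bound $m_z-\mathcal Lm_z$ outside the strip. ∎

We amplify this gain by repeated truncation, in the manner of De Giorgi.

**Lemma 5.** *Let $f\ge0$ be bounded and integrable, and let $\kappa^{-\gamma/28}\le z\le1$. Then $\mathcal P_zf\le O(\beta_\gamma^2\|f\|_1)+f_*$, where $f_*\ge0$ and*

$$\|f_*\|_1\lesssim\sup_{y\le z}\|1_{\mathcal C_\gamma}\mathcal P_yf\|_1+\kappa^{-10}\|f\|_\infty.$$

*In particular, for $g\ge0$,*

$$\langle g,\mathcal P_zf\rangle\lesssim\beta_\gamma^2\big(\|f\|_1\|g\|_1+\|f\|_\infty\|g\|_\infty\big).\tag{16}$$

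*Proof.* Let $N=\lceil336/\gamma\rceil$, $f_0=f$ and $z_0=0$. Given $f_i$, Lemma 4 provides a $y\le z/N$ whose remainder satisfies $\|\varrho_y\|^2\lesssim\kappa^{-\gamma/28}\|f_i\|^2$. Put $z_{i+1}=z_i+y$ and $f_{i+1}=\min\{\varrho_y,\mathcal P_yf_i\}$.

By induction, $0\le f_i\le\mathcal P_{z_i}f$. Since $\|\mathcal Lm\|_\infty\lesssim\beta_\gamma^2\|m\|_1$,

$$\mathcal P_yf_i\le1_{\mathcal C_\gamma}\mathcal P_{z_{i+1}}f+O(\beta_\gamma^2\|f\|_1)+f_{i+1}.$$

After $N$ steps, $\|f_N\|^2\lesssim\kappa^{-12}\|f\|_1\|f\|_\infty$. We also have $f_N\le\beta_\gamma^2\|f\|_1+f_N^2/(\beta_\gamma^2\|f\|_1)$, and the last term has mass $O(\kappa^{-10}\|f\|_\infty)$. Propagating all terms to time $z$ and adding proves the claim. ∎

Write $\mathcal P_z=\mathcal P_z^0+\mathcal P_z^1$ for the contributions of paths without and with a jump. Put $\mathcal C=\mathcal C_\delta$, and note that $\beta_\delta=\beta$.

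**Lemma 6.** *If $0\le g\le1$, $\|g\|_1\le\kappa^{5/4}$ and $z\le1$, then*

$$\langle g,\mathcal P_z^11_{\mathcal C}\rangle+\langle1_{\mathcal C},\mathcal P_z^1g\rangle\lesssim\kappa^{-2-\vartheta+4\delta}.$$

*Proof.* Splitting at the first jump gives $\mathcal P_z^11_{\mathcal C}=\int_0^z\mathcal P_{z-y}f_y\,dy$. Before that jump $|s|\le2\beta$ and $|\nu|\le\beta$, so

$$0\le f_y(s,\nu)\le\kappa^2s^21_{\{|s|\le2\beta\}}\int_{|\nu-\omega|\le\beta}\omega^2S(\omega)\,d\omega.$$

Thus $\|f_y\|_1\lesssim\kappa^{-2+4\delta}$ and $\|f_y\|_\infty\lesssim\kappa^{-1+3\delta}$.

The times with $z-y<\kappa^{-\vartheta}$ contribute $O(\kappa^{-2-\vartheta+4\delta})$. For the remaining times, (16) with $\gamma=1/4$ gives $O(\kappa^{-9/4+4\delta})$. The second inner product is treated in the same way, because the reflection $\nu\mapsto-\nu$ conjugates $\mathcal P_z^1$ to its adjoint. ∎

Finally, we bound the path functional $\bar K=3\int_JK(s_z)\,dz$, which satisfies $|\bar K|\le1$.

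**Lemma 7.** *With Lebesgue measure as initial density, $\mathbb E_1\bar K^2\lesssim1$.*

*Proof.* We use the Kipnis–Varadhan inequality [21]: if $f\in L^2$ and $\langle f,v\rangle^2\le L\,\mathcal E(v)$ for all $v$, then $\mathbb E_1(\int_Jf(\xi_z)dz)^2\le2L$. To see this, put $v_z=\int_0^z\mathcal P_yf\,dy$. The left-hand side equals $2a$, where $a=\int_0^{1/3}\langle f,v_z\rangle dz$. The energy identity gives $\int_0^{1/3}\mathcal E(v_z)dz\le a$, and hence $a^2\le La$.

Since $S_0$ vanishes near zero, $K=\Phi'$ for an odd Schwartz function $\Phi$. Take an even Schwartz function $\chi$ with $\chi(0)=1$ and $\int\chi=0$. Put

$$V(s)=\kappa^{2/3}\underline s^{4/3},\qquad\Psi(s,\nu)=\Phi(s)\,\frac{1-\chi(\nu/V)}{\nu}.$$

Then $K=\nu\,\partial_s\Psi+f$, where

$$f=K\,\chi(\nu/V)-\frac{\Phi V'}{V}\cdot\frac\nu V\,\chi'(\nu/V).$$

Both profiles in $\nu$ have integral zero, and $|\Phi V'/V|\lesssim1_{\{|s|\le1\}}$. Therefore

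$$\int\frac{|\hat f|^2}{\kappa^2q}\lesssim\int\big(K^2+1_{\{|s|\le1\}}\big)\frac{V+V^3}{\kappa^2\underline s^2}\,ds\lesssim1,$$

so the inequality applies to $f$ with $L\lesssim1$. Moreover,

$$\|\Psi\|^2\lesssim\int\frac{\Phi^2}V\,ds\lesssim1,\qquad\mathcal E(\Psi)\lesssim\kappa^2\int\frac{\underline s^2\Phi^2}{V^3}\,ds\lesssim1.$$

The integral $\int_J\nu\,\partial_s\Psi\,dz$ equals $\Psi(\xi_{2/3})-\Psi(\xi_{1/3})-\int_J\mathcal J\Psi\,dz$ minus a martingale increment of second moment $\frac23\mathcal E(\Psi)$. The inequality applies to $\mathcal J\Psi$ with $L=\mathcal E(\Psi)$. Every term thus has a bounded second moment. ∎

### F. Bounding the Remaining Terms

**Lemma 8.** *For unit vectors $x,x'$, any block $\mathcal B$ and any $k$,*

$$\sum_{j\in\mathcal B}\Big(\operatorname{Var}\langle\phi_j,\rho[x,x']\phi_k\rangle+\mathsf E\big|\langle\phi_j\otimes\phi_k,\psi[x,x']\rangle\big|^2\Big)\lesssim\kappa^{-4-\vartheta+6\delta}.$$

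*Proof.* Let $g=\sum_{j\in\mathcal B}g_{jk}$. Then $\|g\|_1=\ell$, and $g\le1$ by Bessel's inequality. By Lemma 3, it suffices to show for the two diagonals $m$ that

$$\langle g,m\rangle\lesssim\kappa^{-2-\vartheta+4\delta}.\tag{17}$$

*The variance.* By polarization we may take $x'=x$. Let $\rho=\rho[x,x]$ and $m_0=|A_{xx^*}|^2$, so that $\|m_0\|_1=1$ and $m_0\le1$.

The operation $uu^*\mapsto\sum_\alpha(e_\alpha u)(e_\alpha u)^*$ multiplies the ambiguity function by $K(s)$. Expanding $|A_\rho|^2$ as a double integral over $J$ and applying (2) between the two insertion points yields

$$\int g\,\mathsf E|A_\rho|^2=\mathbb E_{m_0}\big[\bar K^2g(\xi_1)\big].\tag{18}$$

The total jump rate is $2\kappa^2(1-R(s))$. By (6), the paths without a jump therefore contribute exactly $\int g|\mathsf EA_\rho|^2$. We must bound the contribution of the paths that jump.

Consider first the paths whose first jump comes after time $1/6$. The density $\mathcal P^0_{1/6}m_0$ is at most one on $\mathcal C$ and has mass at most $e^{-c\kappa^{2\delta}}$ outside it. Lemma 6 bounds the contribution of these paths as in (17).

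The other paths have density $f=\mathcal P^1_{1/6}m_0$ at time $1/6$, and $\mathcal P_yf\le\mathcal P^1_{1/6+y}m_0$. By Lemmas 5 and 6, their density at time $1/3$ is at most $O(\beta^2)$ plus a function of mass $O(\kappa^{-2-\vartheta+4\delta})$. It remains to bound $\beta^2\,\mathbb E_1[\bar K^2g(\xi_1)]$.

Under the weight $\bar K^2$, the density of $\xi_{2/3}$ is at most one and has mass $O(1)$ by Lemma 7. By (16), the remaining term is $O(\beta^4\ell)=O(\kappa^{-3+5\delta})$. This proves (17) for the variance.

*The term with $\psi$.* Apply (18) with $g=1$, Lemma 5 to $m_0$ at time $1/3$, and Lemma 7. This gives $\mathsf E\|\rho[x,x]\|^2\lesssim\beta^2$. By (13), $\mathsf E\|\psi\|^2\lesssim\beta^2$.

For $z\in[2/3,1]$, let $\psi_z$ be $\psi$ propagated only up to $z$, and let $w_z$ be the corresponding diagonal. A change of variables gives

$$w_z(s,\nu)=\frac1{2\pi}\int\Xi_z(s+\tau,s-\tau)e^{-i\nu\tau}d\tau,$$

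where

$$\Xi_z(y,y')=\mathsf E\int\psi_z\big(t+\tfrac y2,t-\tfrac y2\big)\overline{\psi_z\big(t+\tfrac{y'}2,t-\tfrac{y'}2\big)}\,dt.$$

Up to scaling, $w_z$ is the Wigner function of the positive operator $\Xi_z$, whose trace is $\mathsf E\|\psi\|^2$. A Wigner function, its Fourier transform and its $L^2$ norm are all bounded by a constant times the trace. Hence $\|w_z\|_\infty$, $\|\check w_z\|_\infty$ and $\|w_z\|$ are $O(\beta^2)$.

Lemma 4 with $\gamma=1/4$ now provides a $z\le5/6$ with $\|w_z\|\lesssim(\kappa^{-3/4}+\kappa^{-\vartheta})\beta^2$. By contraction, the same bound holds at $z=5/6$. By (16),

$$\|\mathcal P^*_{1/6}g\|^2=\langle g,\mathcal P_{1/6}\mathcal P^*_{1/6}g\rangle\lesssim\beta^2\ell^2\lesssim\kappa^{4\delta}.$$

The Cauchy–Schwarz inequality applied to $\langle g,w_1\rangle=\langle\mathcal P^*_{1/6}g,w_{5/6}\rangle$ yields (17). ∎

We can now bound the right-hand side of Lemma 2. Recall that $\|x^{(b)}\|^2\le\kappa^{2+3\delta}$.

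*Distant blocks.* Both $\|\rho[x,x']\|$ and $\|\psi[x,x']\|$ are at most

$$3\int_J\big\|K(t-t')\,(U_{0,z}x)(t)\,(U_{0,z}x')(t')\big\|\,dz.$$

For $x=\phi_j$ and $x'=\phi_{j'}$, the mean square of this bound is $O((\kappa/|j-j'|)^{2p})$ by (7) and the decay of $K$. If $|b-b'|\ge4$, the indices in $x^{(b)}$ and $x^{(b')}$ are at least $|b-b'|\ell/4$ apart. For large $p$, the $(b,b')$ blocks of $\Theta$ and $\Theta'$ therefore have mean square norm $O(|b-b'|^{-2})$. Together they contribute $O(n/\ell)$.

*Fluctuations of nearby blocks.* By Lemma 8, the blocks of $\Theta-\mathsf E\Theta$ and $\Theta'$ with $|b-b'|\le3$ contribute $O(n\kappa^{-\vartheta+12\delta})$.

*Means of nearby blocks.* By (6) and $|K|\le1$, Lemma 1 applies to $\mathsf E\rho[x,x']$ for unit vectors. Within the nearby blocks, the off-diagonal part of each column of $\mathsf E\Theta$ thus has norm $O(\kappa^{-1+3\delta})$. The diagonal entries are nonnegative, are $O(\kappa^{3\delta})$, and vary by $O(\kappa^{-1/2+3\delta})$ along a run. Rounding the first diagonal entry of each run gives a $\Sigma\in\mathcal S$ for which these blocks of $\mathsf E\Theta-\Sigma$ contribute $O(n\kappa^{-1+6\delta})$.

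Combining these three bounds with (9)–(12) and Lemma 2, we obtain

$$C(P,\kappa)\lesssim\kappa^{-\delta}\log\kappa+\kappa^{-\vartheta+12\delta}.$$

For $\delta=1/1500$ we have $\vartheta>13\delta$, so the right-hand side is $o(\kappa^{-1/2000})$. Theorem 1 follows. ∎

## III. How Fast the Capacity Vanishes

For $\kappa=P/P_0$, the bound (4) decays like $e^{-(P/P_0)^2}$. The next theorem shows that this is far from the true rate.

**Theorem 2.** *For every $P_0>0$ and $\varepsilon>0$, and all sufficiently large $P$,*

$$C(P,P/P_0)\ge P^{-1-\varepsilon}.$$

*Proof.* By (6), $\mathsf E|H_{00}|^2$ is the integral of $A_{\phi\phi^*}(s-\nu,\nu)\overline{A_{\phi\phi^*}(s,\nu)}$ against the exponential factor at $z=1$. This product has real part at least $1/(4\pi)$ in a fixed neighborhood of the origin. The rest of the plane contributes $O(e^{-c\kappa^2})$. Hence $\mathsf E|H_{00}|^2\gtrsim\kappa^{-2}$.

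By Lemma 3 and (16), $\mathsf E|H_{00}|^4\lesssim\beta^4$. The Paley–Zygmund inequality gives

$$\Pr\big(|H_{00}|^2\ge c\kappa^{-2}\big)\gtrsim\kappa^{-4\delta}.$$

Let the inputs $X_{b\ell}$ be IID and uniform on $\{0,\sqrt{\ell P}\}$, and let all other inputs be zero. By (8), the interference in $Y_{b\ell}$ from the other pulses has power $O(\kappa^{-7})$.

Since $\ell P\kappa^{-2}\asymp\kappa^\delta$, the event $|Y_{b\ell}|^2>\kappa^{\delta/2}$ has probability at least $c\kappa^{-4\delta}$ when the pulse is on. It has probability $O(\kappa^{-7})$ when the pulse is off. By Pinsker's inequality, $I(X_{b\ell};Y_{b\ell})\gtrsim\kappa^{-8\delta}$.

The inputs are independent, so $I(X_1^n;Y_1^n)\ge\sum_bI(X_{b\ell};Y_{b\ell})$. This gives $C\gtrsim\kappa^{-1-9\delta}$, and $\delta$ may be taken arbitrarily small. ∎

*Note:* The capacity does not vanish for lack of received power. Lemma 1, applied to $\mathsf E[U\phi\phi^*U^*]$, extends the bound on $\mathsf E|H_{00}|^2$ to $\mathsf E|H_{k0}|^2\gtrsim\kappa^{-2}$ for $|k|\le c\kappa$. IID zero-mean inputs therefore deliver an in-band power of order at least $P/\kappa$. This stays bounded away from zero for users of equal power, and it tends to infinity at the edge of the range of Theorem 1.

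The exact decay exponent, which lies between $1/2000$ and $1$, remains open. We make no claim about receivers of unlimited bandwidth, or about the full nonlinear Schrödinger equation with jointly designed users.

## References

[1] P. P. Mitra and J. B. Stark, "Nonlinear limits to the information capacity of optical fibre communications," *Nature*, vol. 411, 2001.

[2] A. G. Green, P. B. Littlewood, P. P. Mitra, and L. G. L. Wegener, "Schrödinger equation with a spatially and temporally random potential: Effects of cross-phase modulation in optical communication," *Phys. Rev. E*, vol. 66, 046627, 2002.

[3] R.-J. Essiambre, G. Kramer, P. J. Winzer, G. J. Foschini, and B. Goebel, "Capacity limits of optical fiber networks," *J. Lightwave Technol.*, vol. 28, 2010.

[4] M. Secondini and E. Forestieri, "Scope and limitations of the nonlinear Shannon limit," *J. Lightwave Technol.*, vol. 35, 2017.

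[5] K. S. Turitsyn, S. A. Derevyanko, I. V. Yurkevich, and S. K. Turitsyn, "Information capacity of optical fiber channels with zero average dispersion," *Phys. Rev. Lett.*, vol. 91, 203901, 2003.

[6] E. Agrell, "Conditions for a monotonic channel capacity," arXiv:1209.2820.

[7] G. Kramer, M. I. Yousefi, and F. R. Kschischang, "Upper bound on the capacity of a cascade of nonlinear and noisy channels," arXiv:1503.07652.

[8] E. Agrell and M. Karlsson, "Influence of behavioral models on multiuser channel capacity," arXiv:1501.00950.

[9] V. Ramachandran, G. Liga, A. Barreiro, and A. Alvarado, "Capacity region bounds for the K user dispersive nonlinear optical WDM channel with peak power constraints," arXiv:2110.09405.

[10] V. Ramachandran, "Capacity bounds for optical interference channels subject to average power constraints," arXiv:2610.19715.

[11] D. A. Dawson and G. C. Papanicolaou, "A random wave process," *Appl. Math. Optim.*, vol. 12, 1984.

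[12] J. Garnier and K. Sølna, "Fourth-moment analysis for wave propagation in the white-noise paraxial regime," arXiv:1410.6907.

[13] Y. Gu and T. Komorowski, "Gaussian fluctuations from random Schrödinger equation," arXiv:2005.14591.

[14] G. Bal and A. Nair, "Complex Gaussianity of long-distance random wave processes," arXiv:2402.17107.

[15] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[16] T. Koch and A. Lapidoth, "Multipath channels of bounded capacity," arXiv preprint, 2007.

[17] E. Meckes, "On the approximate normality of eigenfunctions of the Laplacian," *Trans. Amer. Math. Soc.*, vol. 361, 2009.

[18] I. Nourdin, G. Peccati, and Y. Swan, "Entropy and the fourth moment phenomenon," *J. Funct. Anal.*, vol. 266, 2014.

[19] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.

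[20] F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, "Regularity of the moments of the solution of a transport equation," *J. Funct. Anal.*, vol. 76, 1988.

[21] C. Kipnis and S. R. S. Varadhan, "Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions," *Comm. Math. Phys.*, vol. 104, 1986.
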